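\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{example}[Lemma]{Example}
\newtheorem*{Assumptions}{Assumptions}
\numberwithin{equation}{section}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
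\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The exact range of higher Schur--Weyl duality]{Cyclotomic Brauer category and the exact range of higher Schur--Weyl duality in types $B,C,D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the natural module of a complex orthogonal or symplectic Lie algebra and $M$ a scalar parabolic Verma module. Rui and Song proved that $\End(M\otimes V^{\otimes r})$ is a cyclotomic Nazarov--Wenzl algebra if $M$ is tilting and the blocks of the Levi subalgebra have rank at least $2r$. We give necessary and sufficient conditions, for all $M$ and $r$, for this algebra to act faithfully and for it to act as the full endomorphism algebra. The tilting hypothesis is not needed, and the bound $2r$ on the general linear blocks drops to $r$, except on an explicit finite set of hyperplanes of highest weights, where the duality fails. We also extend the basis theorems for the affine and cyclotomic Brauer categories to all commutative rings.
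\end{abstract}
\maketitle

\section{Introduction}
Let $\kappa$ be a commutative ring with identity, in which $2$ need not be invertible. Our diagram categories are $\kappa$-linear, and $\kappa=\C$ whenever a Lie algebra is involved.

Rui and Song \cite{RS} introduced the affine Brauer category and its cyclotomic quotients, and found bases of their morphism spaces when $2$ is invertible. They also gave sufficient conditions for the cyclotomic Nazarov--Wenzl algebras of \cite{AMR} to be endomorphism algebras in parabolic category $\mathcal O$. Our main purpose is to determine exactly when this higher Schur--Weyl duality holds (Theorem~\ref{C}). On the way we remove the hypothesis on $2$ from both basis theorems (Theorems~\ref{A} and~\ref{B}). For other recent developments around these categories, see \cite{BSW,GRS}.

\begin{Defn}[{\cite[Definition~1.2, Lemmas~3.1--3.2]{RS}}]
The \emph{affine Brauer category} $\AB$ is the strict monoidal category with objects $0,1,2,\dots$, generated by a cup $U:0\to2$, a cap $A:2\to0$, a crossing $S:2\to2$ and a dot $X:1\to1$. The first three satisfy the relations of the Brauer category, and
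\[
(X\otimes1)S-S(1\otimes X)=UA-1,\qquad (X\otimes1+1\otimes X)U=0,\qquad A(X\otimes1+1\otimes X)=0.
\]
\end{Defn}

Write $x_i,s_i,e_i$ for $X,S,UA$ placed at the $i$th position. They satisfy
\begin{equation}\label{rel}
x_is_i-s_ix_{i+1}=e_i-1=s_ix_i-x_{i+1}s_i,\qquad e_i(x_i+x_{i+1})=0=(x_i+x_{i+1})e_i.
\end{equation}
The \emph{bubbles} are the commuting elements $\Delta_i=Ax_1^iU\in\End_{\AB}(0)$. Let $\mathbb D_{m,n}$ be the set of equivalence classes of normally ordered dotted $(m,n)$-Brauer diagrams without bubbles \cite[Definition~1.3]{RS}. Such a class is a perfect matching of the $m+n$ endpoints, with some number of dots at a prescribed end of each strand. If $2$ is invertible, \cite[Theorem~B]{RS} says that $\Hom_{\AB}(m,n)$ has as a basis the elements of $\mathbb D_{m,n}$ tensored on the left with monomials in $\Delta_0,\Delta_2,\Delta_4,\dots$. This is false in characteristic $2$, where $\Delta_0^2=\Delta_0$.

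\begin{THEOREM}\label{A}
Over any commutative ring, $\Hom_{\AB}(m,n)$ has a basis consisting of the elements $\Delta_{i_1}\cdots\Delta_{i_h}\otimes d$ with $h\ge0$, $i_1>\dots>i_h\ge0$ and $d\in\mathbb D_{m,n}$.
\end{THEOREM}

\begin{Defn}
Let $f\in\kappa[t]$ be monic of degree $a\ge1$ and let $\omega=(\omega_i)_{i\ge0}$ be any sequence in $\kappa$. The \emph{cyclotomic Brauer category} $\CB^f(\omega)$ is the quotient of $\AB$ by the right tensor ideal generated by $f(X)$ and all $\Delta_i-\omega_i$.
\end{Defn}

Let $\mathbb D^a_{m,n}\subset\mathbb D_{m,n}$ consist of the diagrams with fewer than $a$ dots on each strand. It has $a^r(2r-1)!!$ elements if $m+n=2r$. Let $f^-$ be the sum of the terms of $f$ whose degree is not congruent to $a$ modulo $2$, and define $\omega^f$ by
\[
\sum_{i\ge0}\omega^f_iu^{-i}=\frac{1-(-1)^a}{2}-\bigl(2u-(-1)^a\bigr)\frac{f^-(u)}{f(u)}.
\]
Each $\omega^f_i$ is an integer polynomial in the coefficients of $f$. If $2$ is invertible and $f=\prod_i(t-u_i)$, then $\omega^f$ is the $\mathbf u$-admissible sequence of \cite{AMR}, and \cite[Theorem~C]{RS} gives the equivalence of (1) and (2) below. Savage and Webster \cite{SW} treat non-admissible parameters, also with $2$ invertible.

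\begin{THEOREM}\label{B}
Over any commutative ring, the following are equivalent:
\begin{enumerate}
\item $\omega=\omega^f$;
\item $\mathbb D^a_{m,n}$ is a basis of $\Hom_{\CB^f(\omega)}(m,n)$ for all $m,n$;
\item $1,X,\dots,X^{a-1}$ are linearly independent in $\End_{\CB^f(\omega)}(1)$.
\end{enumerate}
\end{THEOREM}

We turn to category $\mathcal O$. Let $V$ be an $N$-dimensional complex space with a non-degenerate form satisfying $(v,w)=\eps(w,v)$. Its Lie algebra $\g$ is $\mathfrak{so}_N$ if $\eps=1$ and $\mathfrak{sp}_N$ if $\eps=-1$. Fix $k\ge1$ and a decomposition
\begin{equation}\label{dec}
V=V_1\oplus\dots\oplus V_k\oplus V_0\oplus V_{-k}\oplus\dots\oplus V_{-1},
\end{equation}
with $V_i\perp V_j$ unless $i+j=0$. Put $q_j=\dim V_j$. We assume $q_j>0$ for $j\ne0$ and allow $q_0=0$. The stabilizer of the flag of partial sums in \eqref{dec} is a parabolic subalgebra $\p=\fl\oplus\fu$. Here $\fl$ is the Lie algebra of $L=GL(V_1)\times\dots\times GL(V_k)\times G_0$, and $G_0$ is the isometry group of $V_0$. For $\bc\in\C^k$ let $\lambda$ be the character $\xi\mapsto\sum_jc_j\tr(\xi|_{V_j})$ of $\fl$, and put
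\[
M=\mathbf U(\g)\otimes_{\mathbf U(\p)}\C_\lambda .
\]
The group $G_0$ acts on $M$ by conjugation on $\mathbf U(\g)$.

\begin{Defn}\label{param}
Let $J=\{j\mid V_j\ne0\}$ and $a=|J|$. For $1\le j\le k$ put
\[
b_j=c_j-(q_1+\dots+q_{j-1})+\half(N-\eps),\qquad b_{-j}=q_j-b_j,\qquad b_0=\half(q_0-\eps).
\]
Let $f(t)=\prod_{j\in J}(t-\eps b_j)$ and $\mathcal C=\CB^f(\omega^f)$. We call $\bc$ \emph{$r$-exceptional} if $\eps=(-1)^a$ and, for some $j\ge1$, both $b_j$ and $b_{-j}$ lie in $\{\frac12,\frac32,\dots,r-\frac12\}$.
\end{Defn}

The algebra $\W_r=\End_{\mathcal C}(r)$ is the cyclotomic Nazarov--Wenzl algebra of level $a$ \cite[\S4]{RS}. There is a functor $\Psi$ from $\mathcal C$ to $\g$-modules with $\Psi(n)=M\otimes V^{\otimes n}$, recalled in Section~\ref{S3}.

\begin{THEOREM}\label{C}
Let $\bc\in\C^k$, $r\ge1$ and $m+n=2r$. The map
\[
\Psi:\Hom_{\mathcal C}(m,n)\longrightarrow\Hom_\g(M\otimes V^{\otimes m},M\otimes V^{\otimes n})
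\]
is injective if and only if the following three conditions hold:
\begin{itemize}
\item[(C1)] $q_j\ge r$ for $1\le j\le k$;
\item[(C2)] if $q_0>0$, then $q_0\ge r$ when $\eps=1$, and $q_0\ge2r$ when $\eps=-1$;
\item[(C3)] $\bc$ is not $r$-exceptional.
\end{itemize}
In that case its image consists of all $\g$-homomorphisms commuting with $G_0$, and it is bijective unless $\eps=1$ and $q_0\in\{2,4,\dots,2r\}$.
\end{THEOREM}

Under (C1), the exceptional values of $b_j$ are $q_j-r+\frac12,\dots,r-\frac12$, so there are none when $q_j\ge2r$. The following table lists all cases in which $\Psi:\W_r\to\End_\g(M\otimes V^{\otimes r})$ is an isomorphism.

\medskip
\centerline{\begin{tabular}{|c|c|c|c|}
\hline
$\g$ & $q_0$ & $q_1,\dots,q_k$ & highest weight\\ \hline
$\mathfrak{sp}_N$ & $0$ & $\ge r$ & arbitrary\\ \hline
$\mathfrak{sp}_N$ & $\ge2r$ & $\ge r$ & not $r$-exceptional\\ \hline
$\mathfrak{so}_N$ & $0$ & $\ge r$ & not $r$-exceptional\\ \hline
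$\mathfrak{so}_N$ & odd, $\ge r$ & $\ge r$ & arbitrary\\ \hline
$\mathfrak{so}_N$ & even, $>2r$ & $\ge r$ & arbitrary\\ \hline
\end{tabular}}
\medskip

In our notation, \cite[Theorem~5.4]{RS} gives the isomorphism when $M$ is tilting, $q_1,\dots,q_k\ge2r$, and $q_0=0$ or $q_0\ge4r$. Injectivity under these rank bounds is \cite[Corollary~5.3]{RS}. The duality is applied to decomposition numbers in \cite{GR,RS2}. Ehrig and Stroppel \cite[Theorem~B]{ES} had earlier proved it for $\eps=k=1$, $q_0=0$, $q_1\ge2r$ and $2c_1\in\Z$, with no tilting hypothesis. Studying such dualities through an associated graded map goes back to type $A$ \cite{BK,BCNR}; see \cite{LX} for finite $W$-algebras of types $B,C,D$. We do not determine the image of $\Psi$ when it is not injective.

Section~\ref{S2} proves Theorems~\ref{A} and~\ref{B}, which follow quite quickly from \cite{RS}. Section~\ref{S3} computes the target of $\Psi$ for every highest weight. Section~\ref{S4} studies leading terms and settles the case $\eps\ne(-1)^a$. Section~\ref{S5} treats the case $\eps=(-1)^a$, where the exceptional weights occur, and completes the proof of Theorem~\ref{C}.

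\section{Basis theorems over arbitrary commutative rings}\label{S2}
We use the straightening procedure of \cite[Lemma~3.6 and the proof of Proposition~3.7]{RS}. Modulo diagrams with fewer dots, a dotted diagram equals $\pm$ a monomial in $\Delta_0,\Delta_1,\Delta_2,\dots$ tensored with an element of $\mathbb D_{m,n}$. In $\CB^f(\omega)$, a diagram with $a$ dots on one strand is a combination of diagrams with fewer dots. These two statements hold over any ring: $\frac12$ is used there only afterwards, to eliminate the odd bubbles.

From \eqref{rel} we get $s_1x_1^n=x_2^ns_1+\sum_{i+j=n-1}x_2^i(e_1-1)x_1^j$ by induction. Composing with $U$ gives
\begin{equation}\label{twist}
s_1x_1^nU=(-x_1)^nU+\sum_{i+j=n-1}(-x_1)^i(\Delta_j-x_1^j)U .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
Presentations commute with base change, so we may take $\kappa=\Z$. Composing \eqref{twist} for $n=2i+1$ with $A$ gives the relation of \cite[Lemma~3.4]{RS} in the form
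\begin{equation}\label{square}
(-1)^i\Delta_i^2=2\Delta_{2i+1}+\Delta_{2i}-2\sum_{h<i}(-1)^h\Delta_h\Delta_{2i-h}.
\end{equation}
Attach to $\Delta_{i_1}\cdots\Delta_{i_h}$ the partition with parts $i_1+1,\dots,i_h+1$, and call its size the weight of the monomial. Rewriting a square by \eqref{square} produces monomials of smaller weight, or of equal weight and larger in the dominance order. So the span of the monomials of weight at most $w$ is spanned by the square-free ones among them.

By Euler's theorem on partitions into distinct parts, these are as numerous as the monomials in $\Delta_0,\Delta_2,\dots$ of weight at most $w$. The latter are independent over $\mathbb Q$ by \cite[Theorem~B]{RS}. Hence the square-free monomials are independent in $\End(0)$ over $\mathbb Q$. By the same theorem, the proposed basis elements are then independent over $\mathbb Q$, and so over $\Z$. They span by straightening.
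\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
Write $f=\sum_nf_nt^n$. For (1)$\Rightarrow$(2), base change reduces us to the polynomial ring $\kappa=\Z[f_0,\dots,f_{a-1}]$. Spanning follows from straightening. Independence follows from \cite[Theorem~C]{RS} over the overring $\Z[\frac12][u_1,\dots,u_a]$, in which $f=\prod_i(t-u_i)$. The implication (2)$\Rightarrow$(3) is clear.

For (3)$\Rightarrow$(1) we adapt the computation of \cite{G,SW}, avoiding division by $2$. By \eqref{twist}, $0=s_1f(x_1)U=\hat f(x_1)U$, where
\[
\hat f(t)=f(-t)+\sum_nf_n\sum_{i+j=n-1}(-t)^i(\omega_j-t^j).
\]
The zigzag relation gives $\hat f(X)=0$, so $\hat f=(-1)^af$ by (3). For $j<a$, the coefficient of $t^{a-1-j}$ in this identity determines $\omega_j$ from $f$ and $\omega_0,\dots,\omega_{j-1}$. Also $Af(x_1)x_1^jU=0$. Tensoring with a strand and using (3), we get $\sum_nf_n\omega_{n+j}=0$ for all $j\ge0$. So at most one sequence satisfies (3), and we have seen that $\omega^f$ does.
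\end{proof}

\section{Morphism spaces in parabolic category $\mathcal O$}\label{S3}
From now on $\kappa=\C$. We use the standard coordinates $\epsilon_h$ and positive roots of \cite[\S2]{RS}, chosen compatibly with \eqref{dec}. The coordinates fall into consecutive blocks labelled $1,\dots,k,0$, of sizes $q_1,\dots,q_k,\lfloor q_0/2\rfloor$. For $j\ge1$, block $j$ of $\lambda+\rho$ is
\begin{equation}\label{block}
(b_j-\half,\ b_j-\tfrac32,\ \dots,\ \half-b_{-j}).
\end{equation}
For a $\p$-dominant integral weight $\gamma$, let $M(\gamma)\in\mathcal O^\p$ be the parabolic Verma module.

By \cite[Theorem~3.8]{RS}, $\AB$ acts on the modules $M\otimes V^{\otimes n}$. Cups and caps act through the form. The element $\sigma_i=\eps s_i$ flips two copies of $V$, and $y_i=\eps x_i$ acts as
\[
\half(N-\eps)+\Omega_{0i}+\Omega_{1i}+\dots+\Omega_{i-1,i}.
\]
Here $\Omega$ is the Casimir tensor for the form $\frac12\tr(\xi\eta)$, and $M$ is the tensor factor numbered $0$. All these operators commute with $G_0$. The symmetric group $\mathfrak S_n$ will always act through the $\sigma_i$. A \emph{weight} of a $\W_n$-module is a tuple of simultaneous generalized eigenvalues of $y_1,\dots,y_n$.

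The module $M(\gamma)\otimes V$ has a parabolic Verma flag, and the dot preserves it, because $\eps X$ acts as half the difference of the Casimir operators of $M(\gamma)\otimes V$ and $M(\gamma)$. Thus $\eps X$ acts on a subquotient $M(\gamma\pm\epsilon_h)$ by
\begin{equation}\label{eig}
\pm(\gamma+\rho)_h+\half,
\end{equation}
and on a subquotient $M(\gamma)$ by $0$. Iterating gives a flag of $M\otimes V^{\otimes n}$ stable under all $y_i$. Its subquotients are indexed by paths of $n$ such steps starting at $\lambda$, and $y_i$ acts on a subquotient by the scalar of the $i$th step. If $h$ is not in block $0$, the step $\gamma\to\gamma\pm\epsilon_h$ occurs whenever its end is $\p$-dominant.

\begin{Lemma}[{cf.\ \cite[Theorem~4.15]{RS}}]
This action factors through $\mathcal C$.
\end{Lemma}
\begin{proof}
By \eqref{block} and \eqref{eig}, $\eps X$ acts by $b_j$ on the subquotient of $M\otimes V$ induced from $\C_\lambda\otimes V_j$. So $f(X)$ acts as zero. The bubbles act on $M$ by scalars $\omega_i$, which are polynomial in $\bc$. If the $b_j$ are distinct, condition (3) of Theorem~\ref{B} holds, so $\omega=\omega^f$. By continuity this holds for all $\bc$.
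\end{proof}

Bending the bottom endpoints up on the right, by nested cups, gives an isomorphism $\Hom_{\mathcal C}(m,n)\cong\Hom_{\mathcal C}(0,m+n)$. The same works for $\g$-modules, compatibly with $\Psi$ and $G_0$ (cf.\ \cite[Lemmas~2.10 and~5.2]{RS}). Under bending,
\begin{equation}\label{bend}
\text{composing with $y_i$ at the bottom becomes composing with $-y_{m+n+1-i}$ at the top.}
\end{equation}
So it suffices to study
\[
\Psi_r:\Hom_{\mathcal C}(0,2r)\to H_r:=\Hom_\g(M,M\otimes V^{\otimes2r}),\qquad K_r:=\ker\Psi_r .
\]
Tensoring with $U$ on the right embeds $K_r$ in $K_{r+1}$, by Theorem~\ref{B}.

Filter $M$ by PBW degree. The trace form identifies $\g/\p$ with $\fu^*$, so $\gr M\cong\C[\fu]\otimes\C_\lambda$ as a module for $\p$ and $G_0$. The next result is in the spirit of the description of twisted differential operators on flag varieties in \cite{BB}. It replaces the tilting hypothesis.

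\begin{Prop}\label{dim}
Let $E=V^{\otimes2r}$. For every $\bc$, the $G_0$-modules $H_r$ and $E^{\fl}$ are isomorphic.
\end{Prop}
\begin{proof}
Identify $H_r$ with the space of vectors in $M\otimes E$ on which $\p$ acts by $\lambda$. Let $P\subset G$ be the connected subgroups of $GL(V)$ with Lie algebras $\p\subset\g$. Taking leading terms gives
\[
\gr H_r\subset\bigoplus_{d\ge0}(S^d\fu^*\otimes E)^P .
\]
Let $z\in\fl$ act by $\pm(k+1-j)$ on $V_{\pm j}$ and by $0$ on $V_0$. Its centralizer is $\fl$, its eigenvalues on $\fu$ are positive, and $P\cdot z=z+\fu$. For $\fr=\C z\oplus\fu$ there are exact sequences of $P$-modules
\[
0\to S^{d-1}\fr^*\to S^d\fr^*\to S^d\fu^*\to0 .
\]
We use the vanishing theorem $H^i(T^*(G/P),\mathcal O)=0$ for $i>0$, a consequence of Grauert--Riemenschneider vanishing (see \cite{BB,Bro}). It gives
\[
H^1(P,S^d\fu^*\otimes E)=\bigl(H^1(G/P,S^d\fu^*)\otimes E\bigr)^G=0 .
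\]
By induction the same holds with $\fr$ in place of $\fu$. Hence $(S^d\fr^*\otimes E)^P$ has a filtration with quotients $(S^i\fu^*\otimes E)^P$, $0\le i\le d$. A homogeneous $P$-equivariant polynomial map $\fr\to E$ is determined by its value at $z$, and this value lies in $E^{\fl}$. All these maps commute with the reductive group $G_0$. Letting $d$ grow, we find that $H_r$ is isomorphic to a $G_0$-submodule of $E^{\fl}$.

It remains to prove $\dim H_r\ge\dim E^{\fl}$. The module $M\otimes E$ has a flag with subquotients $M(\lambda+\eta)$, where $\eta$ runs over the highest weights of the $\fl$-summands of $E$. The Casimir eigenvalues on $M(\lambda+\eta)$ and $M$ differ by $2(\lambda,\eta)+(\eta,\eta+2\rho)$. This is a non-constant function of $\bc$ if $\eta(z)\neq0$. So for generic $\bc$, the generalized Casimir eigenspace of $M\otimes E$ with the eigenvalue of $M$ involves only those $\eta$ with $\eta(z)=0$. Its $z$-eigenspace with eigenvalue $\lambda(z)$ is then killed by $\fu$, and contains $\dim E^{\fl}$ copies of $\C_\lambda$. This proves the inequality for generic $\bc$.

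Finally, PBW bases identify the $\lambda$-weight space of $M\otimes E$ with a fixed finite-dimensional space. In it, $H_r$ is the kernel of a matrix depending polynomially on $\bc$. The inequality follows for all $\bc$ by semicontinuity.
\end{proof}

\begin{Cor}\label{count}
If $K_r=0$, then {\rm(C1)} and {\rm(C2)} hold. Conversely, assume {\rm(C1)} and {\rm(C2)}.
\begin{enumerate}
\item $K_r=0$ if and only if the image of $\Psi_r$ is $H_r^{G_0}$.
\item $H_r^{G_0}=H_r$ except when $\eps=1$ and $q_0\in\{2,4,\dots,2r\}$.
\item If $\eps=(-1)^a$, the set $Z_r=\{\bc\mid K_r\ne0\}$ is Zariski closed in $\C^k$, and its irreducible components have dimension at least $k-1$.
\end{enumerate}
\end{Cor}
\begin{proof}
The image of $\Psi_r$ lies in $H_r^{G_0}\cong E^L$. By the first fundamental theorems of invariant theory, $E^L$ is spanned by $a^r(2r-1)!!$ tensors: choose a perfect matching, and put on each pair the canonical element of $V_j\otimes V_{-j}$ for some $j\in J$. By the second fundamental theorems (see, e.g., \cite{LZ}), the $t!$ standard invariants of $GL_q$ in bidegree $(t,t)$ are independent if and only if $t\le q$. The $(2t-1)!!$ standard invariants of $O_q$ (resp.\ $Sp_q$) in degree $2t$ are independent if and only if $t\le q$ (resp.\ $2t\le q$). So $\dim E^L\le\dim\Hom_{\mathcal C}(0,2r)$, with equality exactly under (C1) and (C2). This proves the first assertion and (1).

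A tensor in $E^{\fl}$ involves an even number of factors $V_0$. The determinant character of $O(V_0)$ occurs in $V_0^{\otimes 2t}$ for some $t\le r$ exactly when $q_0$ is even and at most $2r$. This gives (2).

In (3) we have $H_r=H_r^{G_0}$. The spaces $H_r$ are kernels of a polynomial matrix of constant rank, so they form a vector bundle on $\C^k$ of rank $|\mathbb D^a_{0,2r}|$. The $\Psi(d)$, $d\in\mathbb D^a_{0,2r}$, are sections of it, and $Z_r$ is the zero set of their determinant.
\end{proof}

\section{Leading terms of dotted Brauer diagrams}\label{S4}
Filter $\Hom_{\mathcal C}(0,2r)$ by the number of dots, and let $\mathcal D_r$ be the associated graded space. It has basis $\mathbb D^a_{0,2r}$. Up to sign, $y_i$ acts on $\mathcal D_r$ by adding a dot to the cup through $i$, and a cup with $a$ dots is zero. Put
\[
[p_1,\dots,p_r]=y_2^{p_1}y_4^{p_2}\cdots y_{2r}^{p_r}U^{\otimes r}\in\mathcal D_r,\qquad 0\le p_i<a .
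\]
The $\mathfrak S_{2r}$-module $\mathcal D_r$ is induced from the action of $\mathfrak S_2\wr\mathfrak S_r$ on the span of these elements. In this action $\mathfrak S_r$ permutes the $p_i$, and flipping the $i$th cup gives the factor $\eps(-1)^{p_i}$.

\begin{Defn}
A \emph{system of forms} on a vector space $W$ is a tuple $\mathbf g=(g_0,\dots,g_{a-1})$ of bilinear forms with $g_p(w',w)=\eps(-1)^pg_p(w,w')$. We denote by $\theta\mapsto\theta_{\mathbf g}$ the $\mathfrak S_{2r}$-equivariant map $\mathcal D_r\to(W^*)^{\otimes2r}$ sending $[p_1,\dots,p_r]$ to $g_{p_1}\otimes\dots\otimes g_{p_r}$.
\end{Defn}

\begin{Lemma}\label{realize}
Suppose $\dim W\le q_j$ for all $j\in J$. For every system $\mathbf g$ on $W$, there are $\xi\in\fu$ and a linear map $\phi:W\to V$ with $g_p(w,w')=(\phi w,\xi^p\phi w')$ for $0\le p<a$.
\end{Lemma}
\begin{proof}
For $1\le j\le k$ choose a copy $W_j$ of $W$ in $V_{-j}$, and a complement to it. Put $B=V_{-1}\oplus\dots\oplus V_{-k}$. We define $T$, $T_0$ and $Q$ as follows, all vanishing on the complements.
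\begin{itemize}
\item $T:B\to B$ is the identity $W_j\to W_{j+1}$ for $j<k$, and is zero on $W_k$.
\item $T_0:B\to V_0$ is zero on $W_j$ for $j<k$. If $q_0>0$, it satisfies $(-1)^k(T_0w,T_0w')=g_{2k}(w,w')$ on $W_k$. This is possible since $\dim W\le q_0$.
\item $Q$ is the bilinear form on $B$ equal to $(-1)^{i-1}g_{i+j-1}/n_{i+j}$ on $W_i\times W_j$. Here $n_s$ is the number of pairs $(i,j)\in\{1,\dots,k\}^2$ with $i+j=s$.
\end{itemize}
Then $Q(v',v)=-\eps Q(v,v')$. So there is $\xi\in\fu$ such that, for $v,v'\in B$, the components of $\xi v$ in $B$ and $V_0$ are $Tv$ and $T_0v$, and $(v,\xi v')=Q(v,v')$. For $w,w'\in W_1$ and $p\ge1$, skew-adjointness of $\xi$ gives
\[
(w,\xi^pw')=\sum_{i+j=p-1}(-1)^iQ(T^iw,T^jw')+\sum_{i+j=p-2}(-1)^{i+1}(T_0T^iw,T_0T^jw').
\]
This equals $g_p(w,w')$ for $1\le p<a$. Now identify $W$ with $W_1$, choose $\psi:W\to V_1$ with $(w,\psi w')=\frac12g_0(w,w')$, and put $\phi(w)=w+\psi(w)$. This gives the required $g_0$. It does not affect the other forms, because $\xi V_1=0$.
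\end{proof}

\begin{Lemma}\label{vanish}
If $\dim W\le q_j$ for all $j\in J$, then $\theta_{\mathbf g}=0$ for all $\theta\in\gr K_r$ and all systems $\mathbf g$ on $W$.
\end{Lemma}
\begin{proof}
View $\gr M\otimes V^{\otimes2r}$ as the space of polynomial maps $\fu\to V^{\otimes2r}$. The operators $\Omega_{hi}$ with $h>0$ preserve the PBW degree. So $y_i$ raises it by at most one, and the induced operator applies the variable $\xi\in\fu$ to the $i$th tensor factor.

Let $w\in K_r$ have leading term $\theta$, of degree $d$. Identify $V$ with $V^*$ by the form. Up to a sign depending only on $r$ and $d$, the degree $d$ term of $\Psi(w)(1\otimes1)$ is the map $\xi\mapsto\theta_{\mathbf g(\xi)}$, where $\mathbf g(\xi)$ is the system $(v,\xi^pv')$ on $V$. Thus $\theta_{\mathbf g(\xi)}=0$ for all $\xi\in\fu$. Pull back to $W$ using Lemma~\ref{realize}.
\end{proof}

\begin{Prop}\label{rows}
Assume {\rm(C1)} and {\rm(C2)}.
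\begin{enumerate}
\item If $\eps\ne(-1)^a$, then $K_r=0$.
\item For $s\le r$, every Specht module of $\mathfrak S_{2s}$ occurring in $K_s$ has more than $r$ rows.
\end{enumerate}
\end{Prop}
\begin{proof}
Lemma~\ref{vanish} applies to $W=\C^r$.

(1) The space $\gr K_r$ is stable under the commuting nilpotent operators $y_i$. If it is non-zero, it contains some $\theta\ne0$ killed by all of them. Such a $\theta$ is a combination of diagrams with $a-1$ dots on every cup. Since $\eps(-1)^{a-1}=1$, we may take for $g_{a-1}$ a symmetric form with an orthonormal basis $w_1,\dots,w_r$. Given a matching, evaluate $\theta_{\mathbf g}$ on the tensor which has $w_l$ at both ends of the $l$th pair. The value is, up to sign, the coefficient of this matching in $\theta$. Hence $\theta=0$, a contradiction.

(2) Let $\mathcal G$ be the vector space of systems on $W$. By the description of $\mathcal D_s$ as an induced module, the rule $\theta\otimes w\mapsto(\mathbf g\mapsto\theta_{\mathbf g}(w))$ gives an isomorphism
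\[
(\mathcal D_s\otimes W^{\otimes2s})_{\mathfrak S_{2s}}\cong S^s(\mathcal G^*).
\]
Taking coinvariants is exact, so $(\gr K_s\otimes W^{\otimes2s})_{\mathfrak S_{2s}}=0$ by Lemma~\ref{vanish}. By classical Schur--Weyl duality, $\gr K_s\cong K_s$ contains no Specht module with at most $r$ rows.
\end{proof}

\section{Exceptional weights and higher Schur--Weyl duality}\label{S5}
\begin{Assumptions}
Until the proof of Theorem~\ref{C}, we assume (C1), (C2) and $\eps=(-1)^a$. So either $\eps=1$ and $q_0=0$, or $\eps=-1$ and $b_0\in\{r+\frac12,r+\frac32,\dots\}$. We put $F(t)=\prod_{j\in J}(t-b_j)$, so that $F(y_1)=0$.
\end{Assumptions}

The algebra $\W_n$ is generated by the $\sigma_i,e_i,y_i$. The odd power sums in $y_1,\dots,y_n$ are central in it \cite[\S4]{Na}. Their values at a tuple $(i_1,\dots,i_n)$ determine the rational function $\prod_h(u+i_h)/(u-i_h)$.

By \eqref{rel}, a $\W_n$-module killed by all $e_i$ is a module for the degenerate affine Hecke algebra $\mathcal H_n$, with relation $y_{i+1}\sigma_i=\sigma_iy_i+1$. We recall three standard facts about a finite-dimensional simple $\mathcal H_n$-module $D$ (see \cite{K} and \cite[\S6]{AMR}). In a partition \emph{of charge $b$}, the box in row $i$ and column $j$ has \emph{content} $b+j-i$.
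\begin{itemize}
\item[(H1)] All weights of $D$ have the same multiset of entries, denoted by $\chi(D)$.
\item[(H2)] If $y_1$ acts by a scalar $b$, then $D$ is a Specht module. Its weights are the content sequences of the standard tableaux of its shape, with charge $b$.
\item[(H3)] If $(y_1-b)(y_1-b')$ kills $D$, then $\chi(D)$ is the multiset of contents of a pair of partitions of charges $b$ and $b'$.
\end{itemize}
A \emph{string} of $D$ is a maximal subset $\{t,t+1,\dots,t+l\}$ of the set underlying $\chi(D)$. Its \emph{size} is its number of elements, counted with their multiplicities in $\chi(D)$. The following lemma is also standard.

\begin{Lemma}\label{strings}
Let $C_1,\dots,C_h$ be the strings of $D$, in any order, and $n_1,\dots,n_h$ their sizes.
\begin{enumerate}
\item Interchanging two adjacent entries of a weight, if they lie in different strings, gives a weight of the same multiplicity.
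\item Let $D'$ be the sum of the weight spaces whose first $n_1$ entries lie in $C_1$, whose next $n_2$ entries lie in $C_2$, and so on. Then $D'\cong D_1\boxtimes\dots\boxtimes D_h$ with $D_i$ a simple $\mathcal H_{n_i}$-module, and $D$ is induced from $D'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The intertwiner $\sigma_i(y_i-y_{i+1})+1$ interchanges $y_i$ and $y_{i+1}$, and has square $1-(y_i-y_{i+1})^2$. This proves (1), and shows that $\dim D=\frac{n!}{n_1!\cdots n_h!}\dim D'$. The space $D'$ is stable under $\mathcal H_{n_1}\otimes\dots\otimes\mathcal H_{n_h}$. The module induced from any non-zero submodule of $D'$ maps onto $D$. Comparing dimensions proves (2).
\end{proof}

For $s\ge1$ put $\mathbf i_s=(s-\frac12,s-\frac32,\dots,\frac12)$. Let $\pi_s\in\W_s$ be the idempotent, a polynomial in the $y_i$, which projects every $\W_s$-module onto its $\mathbf i_s$-weight space.

\begin{Lemma}\label{local}
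We have $\pi_s\W_s\pi_s=\C[y_1,\dots,y_s]\pi_s$, which is a local ring if $\pi_s\neq0$. It equals $\C\pi_s$ if $s-\frac12$ is a simple root of $F$ and no other entry of $\mathbf i_s$ is a root.
\end{Lemma}
\begin{proof}
Every weight of the left module $\W_s\pi_s$ has the same odd power sums as $\mathbf i_s$. The entries of $\mathbf i_s$ are positive, so there is no cancellation in its rational function. Hence every weight is a permutation of $\mathbf i_s$. In particular $y_i+y_{i+1}$ is invertible on $\W_s\pi_s$, and $e_i$ acts as zero by \eqref{rel}. Therefore
\[
\W_s\pi_s=\sum_{\sigma\in\mathfrak S_s}\sigma\,\C[y_1,\dots,y_s]\pi_s .
\]
Filter this module by the length of $\sigma$. The layer of length $l$ has only weights $\sigma\mathbf i_s$ with $\sigma$ of length $l$. As the entries of $\mathbf i_s$ are distinct, the $\mathbf i_s$-weight space is the bottom layer. This is the first assertion.

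Under the last hypothesis, $y_1$ acts on $\W_s\pi_s$ by the scalar $s-\frac12$. Then each $y_i$ acts as this scalar plus a Jucys--Murphy element of $\C\mathfrak S_s$, and so semisimply.
\end{proof}

For $j\ge1$, call $\bc$ \emph{$j$-generic} if $b_j\in\frac12\Z$, while $2b_l\notin\Z$ and $b_l\pm b_{l'}\notin\Z$ for all distinct $l,l'\in\{1,\dots,k\}\setminus\{j\}$. Such points are Zariski dense in each hyperplane $b_j=\beta$ with $\beta\in\frac12\Z$.

\begin{Prop}\label{suff}
If $K_r\ne0$, then $\bc$ is $r$-exceptional.
\end{Prop}
\begin{proof}
\emph{Step 1: choice of a point.} Let $Z$ be an irreducible component of $Z_r$ through $\bc$. If $Z$ is a hyperplane $b_j=\beta$ with $\beta\in\frac12\Z$, replace $\bc$ by a $j$-generic point of $Z$. It suffices to show that the new point is $r$-exceptional, since this then holds for the index $j$ and hence on all of $Z$. Otherwise, by Corollary~\ref{count}(3), $Z$ lies in none of these countably many hyperplanes. In that case replace $\bc$ by a point of $Z$ with $b_1,\dots,b_k\notin\frac12\Z$.

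\emph{Step 2: a long string.} Let $s\le r$ be minimal with $K_s\ne0$. Note that $K_0=0$. Each $e_i$ factors through the object $2s-2$, so it kills $K_s$. Thus $K_s$ is an $\mathcal H_{2s}$-module. Choose a simple submodule $D$.

The $\W_{2s}$-module $\Hom_{\mathcal C}(0,2s)$ is generated by $U^{\otimes s}$, which is killed by the odd power sums. So $\chi(D)=-\chi(D)$, and $0$ has even multiplicity in $\chi(D)$. By \eqref{bend}, $F(-y_{2s})$ kills $D$, as does $F(y_1)$. By Lemma~\ref{strings}(1), it follows that, for every factor $D_i$ in Lemma~\ref{strings}(2),
\begin{equation}\label{ends}
\text{each weight of $D_i$ begins with a root of $F$ and ends with the negative of a root.}
\end{equation}

Suppose each $D_i$ contained a Specht module with at most $r$ rows. By the Littlewood--Richardson rule, $D$ would contain the one labelled by the sum of these partitions, contrary to Proposition~\ref{rows}(2). So all Specht constituents of some $D_i$ have more than $r$ rows. Its string has size greater than $s$, and it is the only such string. Order the strings so that it is $C_1$. Then all Specht constituents of $D_1$ have more than $r$ rows, and $F(y_1)D_1=0$. By uniqueness $C_1=-C_1$, so
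\[
C_1=\{-\alpha,-\alpha+1,\dots,\alpha\},\qquad \alpha\in\half\Z,\quad 0\le\alpha\le s-\half .
\]
By \eqref{ends}, $C_1$ contains a root of $F$. If $q_0>0$, then $b_0>\alpha$. So the second alternative in Step~1 is impossible, and $\bc$ is $j$-generic for some $j$. Write $\{b_j,b_{-j}\}=\{b,b'\}$ with $b\ge b'$. Then $b+b'=q_j\ge r$, and no other roots of $F$ can lie in $C_1$.

\emph{Step 3: the case $b\in C_1$.} Here $b\le r-\frac12$, so $0<b'\le b$. If $b\notin\Z$, then $\bc$ is $r$-exceptional and we are done. Suppose $b\in\Z$. By (H3), $\chi(D_1)$ is the multiset of contents of two partitions of charges $b$ and $b'$. At least two boxes have content $0$. If both partitions have such a box, their first columns each contain the contents $0,1,\dots,b'$. If one partition has two such boxes, its first two columns each contain these contents. By symmetry, $-b',\dots,b'$ all have multiplicity at least $2$, and $-b,\dots,b$ all occur. Hence
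\[
2s\ge(2b+1)+(2b'+1)>2r,
\]
a contradiction.

\emph{Step 4: the case $b\notin C_1$.} Now $b'\in C_1$ and $b>\alpha$, and $b'$ is a simple root of $F$. So $y_1$ acts on $D_1$ by $b'$, and $D_1$ is a Specht module by (H2). By \eqref{ends}, every removable box of its shape has content $-b'$. So the shape is a rectangle. It has more than $r$ rows and at most $2r$ boxes, so it is a single column, with contents $b',b'-1,\dots,-b'$. Since $0$ has even multiplicity, $\alpha=b'\in\frac12+\Z$.

We claim that there is no other string $C$. If $C\subset\frac12\Z$, then each of $C$ and $-C$ contains $b$ or $b_0$. Both then lie above $C_1$, which is absurd. If $C\not\subset\frac12\Z$, then $C$ contains a root $b_l$ with $l\ne0,\pm j$. By genericity, the root lying in $-C$ is $b_{-l}$. So $C$ contains $b_l$ and $-b_{-l}=b_l-q_l$, and has size greater than $r$. This contradicts the uniqueness of $C_1$, and the claim follows.

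Thus $b'=s-\frac12$, and $D$ is spanned by a vector $w$ with $y_iw=(s+\frac12-i)w$ for all $i$. By \eqref{bend}, $w$ corresponds under bending to a non-zero element of $\pi_s\W_s\pi_s$. This space is $\C\pi_s$ by Lemma~\ref{local}, so $\Psi(\pi_s)=0$. But $\mathbf i_s$ is a weight of $M\otimes V^{\otimes s}$. Indeed, if $b'=b_j$, consider the path which adds $1$ successively to the first $s$ coordinates of block $j$. If $b'=b_{-j}$, subtract $1$ from the last $s$ coordinates, starting at the end. These paths exist because $s\le q_j$, and they have eigenvalues $\mathbf i_s$ by \eqref{block} and \eqref{eig}. So this case does not occur.
\end{proof}

For the converse we shall find two weights which $\W_s$ cannot separate, but which lie in different blocks of $\mathcal O^\p$. In type $C$ this needs Jantzen's sum formula (\cite{J}; see \cite[Theorem~3.2]{X}, where it is used to study blocks). It says that $M(\gamma)$ has a finite filtration whose first proper term $M(\gamma)^1$ is the radical, with
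\begin{equation}\label{jantzen}
\sum_{i>0}\ch M(\gamma)^i=\sum_\beta\Theta(s_\beta\cdot\gamma).
\end{equation}
The sum is over the roots $\beta$ of $\fu$ with $\langle\gamma+\rho,\beta^\vee\rangle\in\Z_{>0}$. Here $\Theta(\eta)$ is the alternating sum of the characters of the ordinary Verma modules of highest weights $w\cdot\eta$, for $w$ in the Weyl group $W_{\fl}$ of $\fl$. It is zero if $\eta+\rho$ is singular for $\fl$. Otherwise it is $\pm\ch M(\gamma')$, where $\gamma'\in W_{\fl}\cdot\eta$ is $\p$-dominant.

\begin{Lemma}\label{blocks}
Let $\bc$ be $j$-generic with $b_j\in\frac12+\Z$, and let $0\le m<s\le r$ with $q_j=s+m$. Let $\Lambda$ be the set of $\p$-dominant integral weights $\gamma$ such that $\gamma$ agrees with $\lambda$ outside block $j$, and the entries of $\gamma+\rho$ in block $j$ are integers with absolute values $1,\dots,s,1,\dots,m$. Let $\sgn\gamma$ be the sign of the product of these entries. If $\mu,\nu\in\Lambda$ and $\sgn\mu\ne\sgn\nu$, then $M(\mu)$ and $M(\nu)$ lie in different blocks of $\mathcal O^\p$.
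\end{Lemma}
\begin{proof}
If $\eps=1$, then $\g$ has type $D$. The product of all coordinates is invariant under the Weyl group, and takes opposite non-zero values at $\mu+\rho$ and $\nu+\rho$. So the central characters differ.

Let $\eps=-1$ and $\gamma\in\Lambda$. Block $0$ of $\gamma+\rho$ is $(q_0/2,\dots,2,1)$, and $q_0/2\ge s$. By genericity, the roots $\beta$ in \eqref{jantzen} involve only blocks $j$ and $0$. Write $\gamma_h'$ for $(\gamma+\rho)_h$. There are three kinds of roots.
\begin{itemize}
\item $\beta=\epsilon_h+\epsilon_{h'}$ with $h\ne h'$ in block $j$. The reflection changes two signs. So the term is zero or $\pm\ch M(\eta)$, with $\eta\in\Lambda$, $\sgn\eta=\sgn\gamma$ and $\eta(z)<\gamma(z)$. Here $z$ is as in the proof of Proposition~\ref{dim}.
\item $\beta=2\epsilon_h$ with $h$ in block $j$ and $\gamma'_h>0$.
\item $\beta=\epsilon_h\pm\epsilon_{h'}$ with $h$ in block $j$ and $h'$ in block $0$. The term is zero unless $\gamma'_{h'}=|\gamma'_h|$, for otherwise block $0$ acquires a repeated absolute value. If $\gamma'_{h'}=|\gamma'_h|$, positivity forces $\beta=\epsilon_h+\epsilon_{h'}$ and $\gamma'_h>0$.
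\end{itemize}
Each $h$ in block $j$ with $\gamma_h'>0$ has exactly one such partner $h'$. For this pair,
\[
s_{\epsilon_h+\epsilon_{h'}}\cdot\gamma=s_{2\epsilon_{h'}}s_{2\epsilon_h}\cdot\gamma,\qquad s_{2\epsilon_{h'}}\in W_{\fl}.
\]
So the terms of the second and third kinds cancel. By induction on $\gamma(z)$, all composition factors of $M(\gamma)$ have highest weights in $\Lambda$, of the same sign as $\gamma$.

Moreover, $\Lambda$ contains every $\p$-dominant integral weight $\eta$ such that $\eta+\rho$ is a signed permutation of $\gamma+\rho$ and $\eta-\gamma$ has integer coordinates. Indeed, genericity fixes the blocks other than $j$ and $0$, and block $0$ must consist of $q_0/2$ distinct integers from $\{1,\dots,q_0/2\}$. Hence $\Lambda$ is a union of blocks. By BGG reciprocity \cite[\S9.8]{H}, the sign is constant on the composition factors of each indecomposable projective in these blocks, and so on each block.
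\end{proof}

\begin{Prop}\label{nec}
If $\bc$ is $r$-exceptional, then $K_r\ne0$.
\end{Prop}
\begin{proof}
Suppose $\{b_j,b_{-j}\}=\{s-\frac12,m+\frac12\}$ with $0\le m<s\le r$, so that $q_j=s+m$. It suffices to prove $K_s\neq0$. Since $Z_s$ is closed, we may assume that $\bc$ is $j$-generic. We treat the case $b_j=s-\frac12$. The other case is obtained by negating and reversing all vectors in block $j$.

Block $j$ of $\lambda+\rho$ is $(s-1,\dots,1,0,-1,\dots,-m)$. Consider two paths of length $s$ from $\lambda$. The first adds $1$ successively to the first $s$ coordinates of this block. The second adds $1$ to the first $s-m-1$ coordinates, and then subtracts $1$ from the last $m+1$, starting at the end. By \eqref{eig}, both have eigenvalues $\mathbf i_s$. They end at weights $\mu$ and $\nu$, for which block $j$ of $\mu+\rho$ and $\nu+\rho$ is, respectively,
\[
(s,\dots,1,-1,\dots,-m)\quad\text{and}\quad(s,\dots,m+2,m,\dots,1,-1,\dots,-m-1).
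\]
So $M(\mu)$ and $M(\nu)$ are subquotients of $Y=\Psi(\pi_s)(M\otimes V^{\otimes s})$. The two vectors have $m$ and $m+1$ negative entries. By Lemma~\ref{blocks}, $Y$ is decomposable.

If $K_s=0$, then $\Psi:\W_s\to\End_\g(M\otimes V^{\otimes s})$ is bijective by Corollary~\ref{count}. Then $\End_\g(Y)\cong\pi_s\W_s\pi_s$ is local by Lemma~\ref{local}. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
By bending, we may take $(m,n)=(0,2r)$. Conditions (C1) and (C2) are necessary for injectivity by Corollary~\ref{count}, so assume them. If $\eps\ne(-1)^a$, then (C3) holds trivially and $\Psi_r$ is injective by Proposition~\ref{rows}(1). If $\eps=(-1)^a$, injectivity is equivalent to (C3) by Propositions~\ref{suff} and~\ref{nec}. The assertions on the image are Corollary~\ref{count}(1) and~(2).
\end{proof}

Two special cases illustrate the theorem.

\begin{example}
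Let $\g=\mathfrak{so}_{2q}$ with Levi subalgebra $\mathfrak{gl}_q$, as in \cite{ES}. Then $b_1=c+q-\frac12$ and $b_{-1}=\frac12-c$. The map $\W_r\to\End_\g(M\otimes V^{\otimes r})$ is an isomorphism if and only if $q\ge r$ and $c$ is not an integer with $1-r\le c\le r-q$. For $q=r=1$ this can be seen directly: $M\otimes V$ is a sum of two non-isomorphic characters of $\mathfrak{so}_2$, on which $X$ acts by $\frac12+c$ and $\frac12-c$.
\end{example}

\begin{example}
Let $\g=\mathfrak{so}_{2q+1}$ with Levi subalgebra $\mathfrak{gl}_q$, so that $q_0=1$ and $a=3$. The map is an isomorphism for $r=1$ and every $c$, and it is never injective for $r\ge2$. For $r=2\le q$, the three Brauer invariants in $V_0^{\otimes4}$ coincide. So Proposition~\ref{dim} gives $\dim\End_\g(M\otimes V^{\otimes2})=27-2=25$ for every $c$. For tilting $M$ this is the dimension found in \cite[Example~5.11]{RS}.
\end{example}

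\begin{thebibliography}{BCNR}
\bibitem[AMR]{AMR} S.~Ariki, A.~Mathas and H.~Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.
\bibitem[BB]{BB} W.~Borho and J.-L.~Brylinski, \emph{Differential operators on homogeneous spaces I}, Invent. Math. \textbf{69} (1982), 437--476.
\bibitem[Br]{Bro} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. \textbf{113} (1993), 1--20.
\bibitem[BCNR]{BCNR} J.~Brundan, J.~Comes, D.~Nash and A.~Reynolds, \emph{A basis theorem for the affine oriented Brauer category and its cyclotomic quotients}, Quantum Topol. \textbf{8} (2017), 75--112.
\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, \emph{Schur--Weyl duality for higher levels}, Selecta Math. \textbf{14} (2008), 1--57.
\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.
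\bibitem[ES]{ES} M.~Ehrig and C.~Stroppel, \emph{Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. \textbf{331} (2018), 58--142.
\bibitem[GR]{GR} M.~Gao and H.~Rui, with an appendix by W.~Xiao, \emph{Decomposition numbers of cyclotomic Brauer algebras over the complex field, I}, arXiv:2502.00420.
\bibitem[GRS]{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case}, arXiv:2609.07018.
\bibitem[G]{G} F.~M.~Goodman, \emph{Admissibility conditions for degenerate cyclotomic BMW algebras}, arXiv:0905.4253.
\bibitem[H]{H} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.
\bibitem[J]{J} J.~C.~Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.
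\bibitem[K]{K} A.~Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.
\bibitem[LZ]{LZ} G.~I.~Lehrer and R.~B.~Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. \textbf{17} (2015), 2311--2351.
\bibitem[LX]{LX} L.~Luo and H.~Xiao, \emph{Vust's theorem and higher level Schur--Weyl duality for types $B$, $C$ and $D$}, arXiv:1601.02119.
\bibitem[N]{Na} M.~Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra \textbf{182} (1996), 664--693.
\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types $B,C,D$}, Math. Z. \textbf{293} (2019), 503--550. Numbering follows arXiv:2307.08061.
\bibitem[RS2]{RS2} H.~Rui and L.~Song, \emph{Decomposition numbers of the cyclotomic Brauer algebra over the complex field, II}, arXiv:2502.02081.
\bibitem[SW]{SW} A.~Savage and B.~Webster, \emph{Bubbles in the affine Brauer and Kauffman categories}, arXiv:2408.07000.
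\bibitem[X]{X} W.~Xiao, \emph{Jantzen coefficients and blocks of category $\mathcal O^{\mathfrak p}$}, arXiv:2004.08756.
\end{thebibliography}
\end{document}
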